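\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\length}{\mathsf{len}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\h}{\widehat}
\newcommand{\Xc}{\overline{X}}
\newcommand{\class}[1]{\overline{[#1]}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Shortest paths in plane domains]{Shortest paths in plane domains\\ via the inner diameter metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoehn, Oversteegen and Tymchatyn showed that a path in an arbitrary plane domain, with endpoints allowed on the boundary, can be deformed to a unique shortest path, even if every competitor has infinite Euclidean length. Their proof rests on the boundary behavior of analytic covering maps. We give a short proof which uses no complex analysis. We complete the universal cover in the inner diameter metric. A single lemma about strips then gives both the uniqueness of the shortest path and the compactness needed for its existence.
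\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Bourgin and Renz \cite{BR} showed that any two points of a closed Jordan domain are joined in it by a unique shortest path, where ``shortest'' is understood locally if no path of finite length is available. Hoehn, Oversteegen and Tymchatyn \cite{HOT} extended this to every homotopy class in an arbitrary plane domain. We give a simpler proof of their results, which are Theorems \ref{thm:main1} and \ref{thm:main2} below. We first recall their definitions.

Let $\Omega \subset \complex$ be open and connected, and let $p,q \in \overline{\Omega}$. A path $\gamma: [0,1] \to \complex$ from $p$ to $q$ is \emph{in $\Omega$ (e.p.e.)}, that is, except possibly at endpoints, if $\gamma((0,1)) \subset \Omega$. Call a homotopy $h: [0,1]^2 \to \complex$ \emph{admissible} if $h_t = h(\cdot,t)$ is such a path from $p$ to $q$ for every $t<1$. The class $\class{\gamma}$ consists of the final paths $h_1$ of all admissible homotopies with $h_0 = \gamma$. These final paths may run along $\partial\Omega$.

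Two paths are \emph{reparameterizations} of each other if they have the form $\sigma \circ m_1$ and $\sigma \circ m_2$, where $\sigma$ is a path and $m_1,m_2$ are non-decreasing maps of $[0,1]$ onto itself.

\begin{defn*}
Let $h$ be an admissible homotopy from $\gamma$ to $\lambda$. For $0<s_1<s_2<1$, the formula
\[ \eta(s) = h\bigl(s,\,1-(s-s_1)(s_2-s)\bigr), \qquad s_1 \le s \le s_2, \]
defines a path in $\Omega$ (e.p.e.)\ from $\lambda(s_1)$ to $\lambda(s_2)$. We call $\lambda$ \emph{locally shortest} if, for all such $s_1,s_2$, the Euclidean length of $\lambda|_{[s_1,s_2]}$ is finite and is the least in $\class{\eta}$.
\end{defn*}

Our proofs apply to every choice of $h$.

\subsection{Efficient paths}

The \emph{shortcut} of a plane path $\rho$ on $[a,b]$ is the path which agrees with $\rho$ outside $(a,b)$ and is affine on $[a,b]$. If $\rho|_{[a,b]}$ already runs monotonically along the segment from $\rho(a)$ to $\rho(b)$, which may be a point, then the shortcut is a reparameterization of $\rho$. Otherwise we call it \emph{proper}.

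\begin{defn*}
A path $\lambda \in \class{\gamma}$ is \emph{efficient} if every shortcut of $\lambda$ which belongs to $\class{\gamma}$ is a reparameterization of $\lambda$.
\end{defn*}

\begin{thm}[\cite{HOT}]
\label{thm:main1}
For every connected open set $\Omega \subset \complex$ and every path $\gamma$ in $\Omega$ (e.p.e.), there is an efficient path in $\class{\gamma}$, and it is unique up to reparameterization.
\end{thm}

\subsection{Other notions of path length}

By a \emph{length function} we mean a real-valued function on plane paths which is continuous in the uniform metric, is unchanged by reparameterization, and is strictly decreased by every proper shortcut. The function $\length$ of \cite{HOTlen} is an example (see Section \ref{sec:len}).

\begin{thm}[\cite{HOT}]
\label{thm:main2}
Let $\Omega$ and $\gamma$ be as in Theorem \ref{thm:main1}, and let $\ell$ be a length function. The following conditions on $\lambda \in \class{\gamma}$ are equivalent:
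\begin{enumerate}
\item $\lambda$ is locally shortest;
\item $\lambda$ is efficient;
\item $\lambda$ minimizes $\ell$ in $\class{\gamma}$.
\end{enumerate}
If some path in $\class{\gamma}$ is rectifiable, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\lambda$ minimizes Euclidean length in $\class{\gamma}$.
\end{enumerate}
In deducing \textup{(1)}, we assume that a non-rectifiable $\lambda$ is parameterized so that it is not constant near $0$ or near $1$.
\end{thm}

This statement differs from the one in \cite{HOT} in two respects. First, we have made the last convention explicit. Without it, $\lambda|_{[s_1,s_2]}$ could traverse the whole non-rectifiable path. Second, in \cite{HOT} the function $\ell$ is either $\length$ or Morse's $\mu$-length \cite{Morse}. We allow every length function, but the statement for $\mu$ is false, as an example in Section \ref{sec:len} shows.

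\subsection{Method and earlier work}

The proof in \cite{HOT}, the only one we know in this generality, lifts paths to the closed unit disk by an analytic covering map. The boundary extension of that map is only partly defined and may be discontinuous, and it is controlled by the theorems of Fatou, Riesz and Lindel\"of. The convergence of a sequence of shortcuts is then obtained from a study of ``stable points'' and of generic families of lines.

We instead give the universal cover the inner diameter metric, which goes back to Mazurkiewicz (see \cite{BBS}). The covering map extends continuously to the completion, and every path there has the same diameter as its projection. Both existence and uniqueness then come from Lemma \ref{lem:strip}. The tools are covering spaces, classical plane topology and the Arzel\`a--Ascoli theorem.

Several ideas are borrowed. Shortest paths are described by separating segments in \cite{BR}. Shortening along lifts of lines, and the outline of Section \ref{sec:proof2}, come from \cite{HOT}. Proving uniqueness by excluding a bigon is familiar from the CAT(0) geometry of plane sets \cite{Bishop}, \cite[\S 4.4]{AKP}, although we use no results of that theory. Lemma \ref{lem:fill} is a standard type of extension argument (cf.\ \cite{EW}). The series in Lemma \ref{lem:Lambda} is modeled on those of Whitney and Morse \cite{Morse}; see also \cite{Silverman, CCZ, HOTlen}.

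\section{Preliminaries on the completed universal cover}
\label{sec:cover}

Let $\varphi: X \to \Omega$ be the universal covering. As a non-compact simply connected surface, $X$ is homeomorphic to the plane. The diameter of a path will mean that of its image. For $x,y \in X$ put
\[ d(x,y) = \inf \{ \diam(\varphi \circ \sigma) : \sigma \text{ is a path in $X$ from $x$ to $y$} \}. \]
The triangle inequality is clear, and $d(x,y) \ge |\varphi(x)-\varphi(y)|$. If the open disk of radius $r$ about $\varphi(x)$ lies in $\Omega$, then $\{y : d(x,y)<r\}$ is the sheet through $x$ over that disk, and $\varphi$ preserves distances on it. Hence $d$ is a metric inducing the topology of $X$.

Let $\Xc$ be the completion of $(X,d)$. The covering extends to a $1$-Lipschitz map $\varphi: \Xc \to \overline{\Omega}$. A point, set or path in $\Xc$ is a \emph{lift} of its projection under $\varphi$, and it lies \emph{over} any set containing that projection.

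By the definition of $d$, two points of $X$ at distance less than $r$ are joined by a path in $X$ of $d$-diameter less than $r$. So every path $\sigma$ in $\Xc$ is a uniform limit of paths in $X$: subdivide $\sigma$ finely, move the division points slightly into $X$, and join consecutive ones by small paths. It follows that
\begin{equation}
\label{eq:diam}
\diam \sigma = \diam (\varphi \circ \sigma) \quad \text{for every path $\sigma$ in $\Xc$},
\end{equation}
since this is immediate for paths in $X$ and passes to uniform limits. In particular, a path with constant projection is constant.

\begin{lem}
\label{lem:fill}
Let $Q = [0,1]^2$. Every continuous map $f: \partial Q \to \Xc$ extends continuously to $Q$ in such a way that $f(Q \smallsetminus \partial Q) \subset X$.
\end{lem}

\begin{proof}
We first show that for an open round disk $D$, each component $W$ of $X \cap \varphi^{-1}(D)$ is simply connected. Let $J \subset W$ be a simple closed curve, and let $\Delta$ be the compact region it bounds in the plane $X$. Since $\varphi$ is open on $X$, the distance from $\varphi(x)$ to the center of $D$ attains its maximum over $x \in \Delta$ on $J$. So $\Delta$ lies over $D$, and $\Delta \subset W$. A plane domain which contains the inside of each of its simple closed curves is simply connected. By \eqref{eq:diam}, it follows that a loop in $X$ of diameter less than $r$ contracts within a subset of $X$ of diameter at most $2r$.

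Take a locally finite triangulation of the open square in which, for each $\varepsilon>0$, only finitely many triangles have diameter greater than $\varepsilon$. For each vertex $v$, let $v^*$ be a nearest point of $\partial Q$, and choose $f(v) \in X$ within $|v-v^*|$ of $f(v^*)$. Map each edge $vw$ to a path in $X$ of diameter less than $d(f(v),f(w)) + |v-w|$. Finally, extend $f$ over each triangle $T$, with values in $X$, so that
\[ \diam f(T) \le 2 \bigl(\diam f(\partial T) + \diam T\bigr). \]
If points of the open square tend to $z \in \partial Q$, then the triangles containing them shrink to $z$. The images of their vertices tend to $f(z)$, and hence so do the images of their edges and of the triangles themselves. Thus $f$ is continuous on $Q$.
\end{proof}

\begin{prop}
\label{prop:lift}
A path $\gamma$ in $\Omega$ (e.p.e.)\ has a lift $\h{\gamma}$ to $\Xc$ with $\h{\gamma}((0,1)) \subset X$. Let $\h{p},\h{q}$ be the endpoints of any such lift.
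\begin{enumerate}
\item Every admissible homotopy $h$ with $h_0=\gamma$ lifts to a homotopy $\h{h}: Q \to \Xc$ with fixed endpoints, such that $\h{h}_0 = \h{\gamma}$ and $\h{h}((0,1) \times [0,1)) \subset X$.
\item $\class{\gamma}$ is the set of projections of the paths in $\Xc$ from $\h{p}$ to $\h{q}$.
\end{enumerate}
\end{prop}

\begin{proof}
Any lift of $\gamma|_{(0,1)}$ to $X$ extends to a lift $\h{h}$ of $h$ on the convex set $(0,1) \times [0,1)$. For $u,v$ in this set we have $d(\h{h}(u),\h{h}(v)) \le \diam h([u,v])$. So $\h{h}$ is uniformly continuous, and extends to a lift $Q \to \Xc$ of $h$. By \eqref{eq:diam} it is constant on each vertical side of $Q$. This proves (1), and the constant homotopy gives the existence of $\h{\gamma}$.

One inclusion in (2) follows from (1). For the other, let $\sigma$ be a path in $\Xc$ from $\h{p}$ to $\h{q}$. Define $f$ to be $\h{\gamma}$ on the bottom of $Q$, $\sigma$ on the top, and constant on each vertical side, and extend it by Lemma \ref{lem:fill}. Then $\varphi \circ f$ is an admissible homotopy from $\gamma$ to $\varphi \circ \sigma$.
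\end{proof}

\section{Proof of Theorem \ref{thm:main1}}
\label{sec:proof1}

We will show that the efficient paths are those whose lifts never cross a lifted line and then cross back.

\subsection{A length function}

Let $\rho$ be a plane path. By uniform continuity, for each $\varepsilon>0$ there is $M>0$ such that
\begin{equation}
\label{eq:modulus}
|\rho(s)-\rho(t)| \le \varepsilon + M|s-t| \quad \text{for all } s,t \in [0,1].
\end{equation}
The shortcut of $\rho$ on $[a,b]$ satisfies \eqref{eq:modulus} with the same constants. Indeed, if $t \notin (a,b)$, then the left side is convex and the right side is affine in $s \in [a,b]$, and the inequality holds at $s=a,b$. If $s,t \in [a,b]$, multiply the inequality for the pair $a,b$ by $|s-t|/(b-a) \le 1$.

\begin{lem}
\label{lem:Lambda}
Let $V_n(\rho)$ be the maximum of $\sum_{i=1}^n |\rho(s_i)-\rho(s_{i-1})|$ over all $0 \le s_0 \le \dots \le s_n \le 1$. Then $\Lambda = \sum_{n \ge 1} 2^{-n} V_n$ is a length function.
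\end{lem}

\begin{proof}
Each $V_n$ is unchanged by reparameterization, is $2n$-Lipschitz in the uniform metric, and satisfies $V_n(\rho) \le n \diam \rho$. So it remains only to consider a proper shortcut $\rho'$ of $\rho$, say on $[a,b]$.

Choose $s_0,\dots,s_n$ realizing $V_n(\rho')$, and let $s_j,\dots,s_k$ be those in $[a,b]$, if any. The sum is a convex function of these variables on the simplex $a \le s_j \le \dots \le s_k \le b$, so we may assume that each of them is $a$ or $b$. Then $\rho'(s_i)=\rho(s_i)$ for all $i$, and so $V_n(\rho') \le V_n(\rho)$.

Since the shortcut is proper, there are $a \le s \le t \le b$ with
\[ \delta = |\rho(a)-\rho(s)| + |\rho(s)-\rho(t)| + |\rho(t)-\rho(b)| - |\rho(a)-\rho(b)| > 0. \]
Inserting $a,s,t,b$ among the $s_i$ gives $V_{n+4}(\rho) \ge V_n(\rho') + \delta$. If $V_n(\rho') = V_n(\rho)$ for all $n$, then $V_{4k+1}(\rho) \ge k\delta$ for all $k$. But \eqref{eq:modulus} gives $V_n(\rho) \le n\varepsilon + M$, and we may take $\varepsilon<\delta/4$. Hence $\Lambda(\rho')<\Lambda(\rho)$.
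\end{proof}

\subsection{Chords}

Let $L$ be a straight line and let $C^\circ$ be a component of $X \cap \varphi^{-1}(L)$. It covers an open interval of $L$, so $\varphi$ maps it homeomorphically, and by \eqref{eq:diam} isometrically, onto that interval. We call its closure $C$ in $\Xc$ a \emph{chord} over $L$. Thus $C \cap X = C^\circ$, and $\varphi$ maps $C$ isometrically onto a closed, possibly unbounded, interval of $L$. A sheet over a disk in $\Omega$ meets at most one chord over $L$, so a compact subset of $X$ meets only finitely many.

The set $C^\circ$ is a closed copy of $\mathbb{R}$ in the plane $X$. By the Jordan curve theorem, $X \smallsetminus C^\circ$ has two components, each with boundary $C^\circ$. Near a point of $C^\circ$ they lie over opposite half-planes of $L$. Since $C^\circ$ is connected, which one lies over which half-plane does not depend on the point.

Let $x \in \Xc \smallsetminus C$. Any two points of $X$ at distance less than $\frac13 d(x,C)$ from $x$ are joined by a path in $X$ missing $C$. So all these points lie in one component of $X \smallsetminus C^\circ$, and we assign $x$ to it. This partitions $\Xc \smallsetminus C$ into two open sets, the \emph{sides} of $C$. We say that $C$ \emph{separates} $x$ from $y$ if they are on different sides of $C$ and neither lies over $L$. This is an open condition on $(x,y)$, and it forces every path from $x$ to $y$ to meet $C$.

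A \emph{strip} is the open region between two parallel lines, its \emph{edges}.

\begin{lem}
\label{lem:strip}
Let $K \subset \complex$ be open and convex, and let $S$ be a strip with $\diam(K \cap \overline{S}) < \varepsilon$. Suppose that $x,y \in \Xc$ are joined by a path $\sigma$ over $K$, and that $\varphi(x) \in S$ and $\varphi(y) \notin \partial S$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi(y) \in S$ and $d(x,y)<\varepsilon$;
\item some chord $C$ over an edge of $S$ separates $x$ from $y$, and $d(x,z)<\varepsilon$ for every $z \in C$ lying over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\sigma$ lies in $X$. It meets finitely many chords over the edges of $S$, and these are pairwise disjoint within $X$. Follow $\sigma$ from $x$ until we reach either $y$ or one of these chords, $C$. In the latter case we arrive at $C$ from over $S$ and from the side containing $x$. So near every point of $C^\circ$, the side containing $x$ lies over $S$.

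If $C$ separates $x$ from $y$, stop. If not, travel along $C$ to the point where $\sigma$ meets $C$ for the last time. After that time $\sigma$ is on the side containing $y$, which is the side containing $x$, so it is once again over $S$. Resume following $\sigma$, and repeat.

No chord is used twice, so we end either at $y$ or on a chord $C$ separating $x$ from $y$. Since $K$ is convex, our whole route lies over $K \cap \overline{S}$. In the second case it can be continued along $C$, still over $K \cap \overline{S}$, to any $z \in C$ lying over $K$. By \eqref{eq:diam} we get (i) or (ii), with distances at most $\diam(K \cap \overline{S})$.

In general, apply this to a path in $X$ over $K$ which is uniformly close to $\sigma$. If it is close enough, its endpoints are on the same sides as $x$ and $y$, respectively, of every chord over an edge of $S$, because $\varphi(x)$ and $\varphi(y)$ have positive distance from $\partial S$. The strict inequality $\diam(K \cap \overline{S}) < \varepsilon$ absorbs the error in the distances.
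\end{proof}

\begin{cor}
\label{cor:separate}
If two points $x,y$ of a path in $\Xc$ have different projections, then some chord separates them.
\end{cor}

\begin{proof}
Take for $K$ a large disk, and for $S$ a strip with $\varphi(x) \in S$ and $\varphi(y) \notin \overline{S}$.
\end{proof}

\subsection{Uniqueness of the taut path}

\begin{defn*}
A path $\sigma$ in $\Xc$ is \emph{taut} if, whenever $a<b<c$, no chord separates $\sigma(b)$ from both $\sigma(a)$ and $\sigma(c)$.
\end{defn*}

Subpaths of taut paths are taut.

\begin{prop}
\label{prop:unique}
Two taut paths with the same initial point and the same final point are reparameterizations of each other.
\end{prop}

\begin{proof}
If $\sigma$ is taut and $\sigma(a)=\sigma(c)$, then $\varphi \circ \sigma$ is constant on $[a,c]$ by Corollary \ref{cor:separate}, and hence so is $\sigma$. Thus a taut path is either constant or a monotone parameterization of an arc. It suffices to show that two such arcs with the same endpoints coincide.

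If they do not, they contain subarcs $A$ and $B$ which have the same endpoints $u \neq v$ and are otherwise disjoint. We claim that there are a compact convex set $K_0 \supset \varphi(A \cup B)$, a line $L$, and a point $x \in A \cup B$ such that
\[ K_0 \cap L = \{\varphi(x)\} \quad \text{and} \quad \varphi(u),\varphi(v) \notin L. \]
Let $I$ be the segment from $\varphi(u)$ to $\varphi(v)$. If $\varphi(A \cup B) \subset I$, then $I$ is non-degenerate by \eqref{eq:diam}. In this case let $K_0=I$, let $L$ be its perpendicular bisector, and let $x \in A$ lie over its midpoint. Otherwise, some closed round disk contains $I$ but not all of $\varphi(A \cup B)$. Let $K_0$ be the smallest concentric closed disk containing $\varphi(A \cup B)$, choose $x \in A \cup B$ over $\partial K_0$, and let $L$ be the tangent line at $\varphi(x)$. This proves the claim.

By symmetry we may assume that $x \in A$. Since $x \neq u,v$, the number $\varepsilon = d(x,B)$ is positive. Let $K$ and $S$ be the open $r$-neighborhoods of $K_0$ and $L$, with $r$ so small that $\diam(K \cap \overline{S})<\varepsilon$ and $\varphi(u),\varphi(v) \notin \overline{S}$. Lemma \ref{lem:strip}, applied to $x$ and $u$, gives a chord $C$ as in (ii). By tautness, $C$ does not also separate $x$ from $v$. Hence it separates $u$ from $v$, and so it meets $B$ in a point $z$. As $z$ lies over $K$, we get $d(x,z)<\varepsilon = d(x,B)$, which is impossible.
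\end{proof}

\subsection{Convergence to a taut path}

Suppose that $\sigma(a)$ and $\sigma(b)$ lie on a chord $C$. The \emph{slide} of $\sigma$ on $[a,b]$ is obtained by replacing $\sigma|_{[a,b]}$ with the path in $C$ of constant speed and with the same endpoints. It projects to a shortcut of $\varphi \circ \sigma$.

\begin{prop}
\label{prop:exist}
Let $\tau$ be a path in $\Xc$, and let $\mathcal{F}$ be the set of paths obtained from $\tau$ by finitely many successive slides. Then the uniform closure $\overline{\mathcal{F}}$ is compact and contains a taut path.
\end{prop}

\begin{proof}
Since shortcuts preserve \eqref{eq:modulus}, the projections of the paths in $\mathcal{F}$ are equicontinuous. By \eqref{eq:diam}, so is $\mathcal{F}$.

Let $P$ be the image of $\tau$, and put
\[ Z = \{ z \in X : \text{every chord through $z$ meets $P$} \}. \]
We show by induction that each path in $\mathcal{F}$ lies in $P \cup Z$. Suppose that $\sigma$ does, and let $z$ be a point of its slide on $[a,b]$ which is not on $\sigma$. Then $z$ lies strictly between $\sigma(a)$ and $\sigma(b)$ on a chord $C$, so $z \in X$. Any other chord through $z$ crosses $C$ at $z$ and meets it nowhere else, so it separates $\sigma(a)$ from $\sigma(b)$. Thus every chord through $z$ meets $\sigma$. It therefore meets $P$ or $Z$, and in either case it meets $P$. So $z \in Z$.

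Next we show that every sequence $z_n$ in $Z$ has a Cauchy subsequence. The vertical and horizontal chords through $z_n$ contain points $v_n \in P$ and $w_n \in P$, respectively. Since $P$ is compact, we may assume that both of these sequences converge. Let $\delta>0$, and let $m,n$ be so large that $d(v_m,v_n)<\delta$ and $d(w_m,w_n)<\delta$. The vertical chords through $z_m$ and $z_n$ then contain points of $X$ at distance less than $\delta$. So $z_m$ and $z_n$ are joined by a path over the vertical strip $S$ of width $2\delta$ centered at $\varphi(z_m)$, and no chord over an edge of $S$ separates them. They are likewise joined by a path over the corresponding horizontal strip $K$. Lemma \ref{lem:strip} now gives $d(z_m,z_n)<3\delta$.

Thus $P \cup Z$ has compact closure in $\Xc$, and $\overline{\mathcal{F}}$ is compact by the Arzel\`a--Ascoli theorem. Choose $\sigma \in \overline{\mathcal{F}}$ minimizing $\Lambda(\varphi \circ \sigma)$, and let $\sigma_n \in \mathcal{F}$ converge to $\sigma$.

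Suppose that $a<b<c$ and that a chord $C$ separates $\sigma(b)$ from both $\sigma(a)$ and $\sigma(c)$. For large $n$ the same is true of $\sigma_n$, which therefore meets $C$ at times $a_n<b<c_n$. Pass to a subsequence so that $a_n \to a'$ and $c_n \to c'$. Then $\sigma(a'),\sigma(c') \in C$, and so $a'<b<c'$. The slides of $\sigma_n$ along $C$ on $[a_n,c_n]$ converge uniformly to the slide $\sigma'$ of $\sigma$ on $[a',c']$, so $\sigma' \in \overline{\mathcal{F}}$. Since $\sigma(b)$ does not lie over the line of $C$, the shortcut $\varphi \circ \sigma'$ is proper. By Lemma \ref{lem:Lambda}, this contradicts the choice of $\sigma$. Hence $\sigma$ is taut.
\end{proof}

\begin{cor}
\label{cor:minimal}
Let $\ell$ be a length function or Euclidean length. If $\sigma$ is taut and $\tau$ is any path in $\Xc$ with the same initial and final points, then $\ell(\varphi \circ \sigma) \le \ell(\varphi \circ \tau)$.
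\end{cor}

\begin{proof}
By Propositions \ref{prop:unique} and \ref{prop:exist}, some reparameterization of $\varphi \circ \sigma$ is a uniform limit of iterated shortcuts of $\varphi \circ \tau$. Shortcuts do not increase $\ell$, and $\ell$ is lower semicontinuous.
\end{proof}

\subsection{Taut paths and efficient paths}

Fix $\gamma$, and let $\h{p},\h{q}$ be as in Proposition \ref{prop:lift}.

\begin{prop}
\label{prop:efficient}
A path $\h{\lambda}$ in $\Xc$ from $\h{p}$ to $\h{q}$ is taut if and only if its projection $\lambda$ is efficient in $\class{\gamma}$.
\end{prop}

\begin{proof}
If $\h{\lambda}$ is taut, then $\lambda$ minimizes $\Lambda$ in $\class{\gamma}$, by Proposition \ref{prop:lift} and Corollary \ref{cor:minimal}. So no proper shortcut of $\lambda$, however parameterized, belongs to $\class{\gamma}$.

If $\h{\lambda}$ is not taut, take a chord $C$ and times $a<b<c$ which show this. Then $\h{\lambda}$ meets $C$ at times $s_1 \in (a,b)$ and $s_2 \in (b,c)$, and its slide on $[s_1,s_2]$ projects to a proper shortcut $\lambda'$ of $\lambda$. By Proposition \ref{prop:lift}, $\lambda' \in \class{\gamma}$. Since $\Lambda(\lambda')<\Lambda(\lambda)$, it is not a reparameterization of $\lambda$.
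\end{proof}

Proposition \ref{prop:exist}, applied to $\h{\gamma}$, gives a taut path from $\h{p}$ to $\h{q}$, and its projection is an efficient path in $\class{\gamma}$. Any two efficient paths have lifts from $\h{p}$ to $\h{q}$. These lifts are taut, so they are reparameterizations of each other by Proposition \ref{prop:unique}. Theorem \ref{thm:main1} follows. \qed

\section{Proof of Theorem \ref{thm:main2}}
\label{sec:proof2}

\subsection{The equivalences}

Let $h$ be any admissible homotopy from $\gamma$ to $\lambda$, let $\h{h}$ be its lift from Proposition \ref{prop:lift}, and put $\h{\lambda}=\h{h}_1$. By Proposition \ref{prop:efficient}, condition (2) says that $\h{\lambda}$ is taut.

Proposition \ref{prop:lift} and Corollary \ref{cor:minimal} give (2) $\Rightarrow$ (3) and (2) $\Rightarrow$ (4). The converses hold because a proper shortcut strictly decreases $\ell$, and strictly decreases Euclidean length when that is finite.

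Let $0<s_1<s_2<1$, and let $\eta$ be as in the definition of a locally shortest path. Replacing $h$ by $\h{h}$ in the formula for $\eta$ gives a lift of $\eta$ which lies in $X$ except possibly at its endpoints. By Proposition \ref{prop:lift}, $\class{\eta}$ is therefore the set of projections of paths in $\Xc$ from $\h{\lambda}(s_1)$ to $\h{\lambda}(s_2)$.

For (1) $\Rightarrow$ (2), suppose that $\h{\lambda}$ is not taut, and choose $s_1,s_2$ as in the proof of Proposition \ref{prop:efficient}. Then the segment from $\lambda(s_1)$ to $\lambda(s_2)$ belongs to $\class{\eta}$ and is strictly shorter than $\lambda|_{[s_1,s_2]}$. So (1) fails.

For (2) $\Rightarrow$ (1), let $0<s_1<s_2<1$. The subpath $\h{\lambda}|_{[s_1,s_2]}$ is taut, so its projection has least Euclidean length in $\class{\eta}$ by Corollary \ref{cor:minimal}. We must show that this length is finite, which is clear if $\lambda$ is rectifiable. Otherwise, by our convention, $\lambda$ is not constant on $[0,s_1]$ or on $[s_2,1]$. By Corollary \ref{cor:separate}, $\h{\lambda}$ then meets a chord at some time $a \le s_1$ and a chord at some time $b \ge s_2$. Each of $\h{\lambda}(a)$ and $\h{\lambda}(b)$ can be joined to $X$ along its chord, and any two points of $X$ are joined by a path with polygonal projection. Hence so are $\h{\lambda}(a)$ and $\h{\lambda}(b)$. By Corollary \ref{cor:minimal}, $\lambda|_{[a,b]}$ is rectifiable, and therefore so is $\lambda|_{[s_1,s_2]}$. \qed

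\subsection{The functions $\length$ and $\mu$}
\label{sec:len}

It remains to examine the two choices of $\ell$ named in \cite{HOT}.

\smallskip
\emph{The function $\length$ is a length function.} Its finiteness, continuity and invariance under reparameterization are in \cite[\S\S 2--4]{HOTlen}. Its strict decrease under proper shortcuts is stated in \cite[\S 3]{HOTlen} without details, so we supply them.

Tile the plane by parallel closed strips of equal width at most $1$, and let $f$ be the orthogonal projection of a path $\rho$ to a line perpendicular to them. List as $w_0 \ge w_1 \ge \cdots$ the positive numbers $\diam f(E)$, where $E$ ranges over the components of $\rho^{-1}(S)$ and $S$ over the tiles. Only finitely many of them exceed any given positive number. By definition, $\length(\rho)$ is the integral of $\sum 2^{-n} w_n$ over the direction, offset and width of the tiling.

Let $\rho'$ be the shortcut of $\rho$ on $[a,b]$, with projection $f'$. The components of $(\rho')^{-1}(S)$ which miss $[a,b]$ are also components of $\rho^{-1}(S)$. At most one component $E$ of $(\rho')^{-1}(S)$ meets $[a,b]$. Since $f'(E) \subset f(E \cup [a,b])$, some subinterval of $E \cup [a,b]$ is mapped by $f$ onto $f'(E)$, and it lies in a further component of $\rho^{-1}(S)$. So the list for $\rho'$ injects into the list for $\rho$, each term going to one at least as large, and the shortcut does not increase the sum.

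If the shortcut is proper, then $f$ is not monotone on $[a,b]$ for a non-empty open set of directions. So for a non-empty open set of tilings, some tile $S$ is crossed completely on two different components of $\rho^{-1}(S)$ inside $(a,b)$. For these tilings the injection omits a term, and the sum strictly decreases. Hence $\length(\rho')<\length(\rho)$.

\smallskip
\emph{The efficient path need not minimize $\mu$.} Morse's function is $\mu = \sum_{n \ge 1} 2^{-n} M_n$, where $M_n(\rho)$ is the maximum of $\min_i |\rho(s_i)-\rho(s_{i-1})|$ over $s_0 \le \dots \le s_n$. Let $\Omega = \complex \smallsetminus \{-1,1\}$, and let $\gamma$ be the polygonal path with vertices $-1-i$, $-2+i$, $2+i$, $1-i$. For $0 \le \varepsilon \le \frac12$, the class $\class{\gamma}$ contains the polygonal path $\rho_\varepsilon$ with vertices
\[ -1-i, \quad -1, \quad -\varepsilon i, \quad 1, \quad 1-i. \]
Every path in $\class{\gamma}$ meets both of the closed upward vertical rays from $-1$ and $1$, and so has Euclidean length at least $4$. Hence $\rho_0$ is shortest, and is the efficient path.

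The map from $\rho_0$ onto $\rho_\varepsilon$ which fixes the two legs and moves the top vertically is $\sqrt{1+\varepsilon^2}$-Lipschitz. So $M_n(\rho_\varepsilon) \le \sqrt{1+\varepsilon^2}\, M_n(\rho_0)$ for every $n$. Also $M_2(\rho_0) \ge \sqrt{2}$. Among any three ordered points of $\rho_\varepsilon$, two consecutive ones lie in the same half of the path, so $M_2(\rho_\varepsilon) \le \sqrt{1+(1-\varepsilon)^2}$. Therefore
\[ \mu(\rho_\varepsilon) \le \mu(\rho_0) - \frac{\varepsilon}{4\sqrt{2}} + O(\varepsilon^2), \]
which is less than $\mu(\rho_0)$ for small $\varepsilon>0$.

\begin{thebibliography}{99}

\bibitem{AKP}
S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{An invitation to Alexandrov geometry: CAT(0) spaces}, arXiv:1701.03483.

\bibitem{Bishop}
R.~L. Bishop, \emph{The intrinsic geometry of a Jordan domain}, arXiv:math/0512622.

\bibitem{BBS}
A.~Bj\"orn, J.~Bj\"orn and N.~Shanmugalingam, \emph{The Mazurkiewicz distance and sets that are finitely connected at the boundary}, arXiv:1311.5122.

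\bibitem{BR}
R.~D. Bourgin and P.~L. Renz, \emph{Shortest paths in simply connected regions in $\mathbb{R}^2$}, Adv. Math. \textbf{76} (1989), 260--295.

\bibitem{CCZ}
J.~W. Cannon, G.~R. Conner and A.~Zastrow, \emph{One-dimensional sets and planar sets are aspherical}, Topology Appl. \textbf{120} (2002), 23--45.

\bibitem{EW}
S.~Eilenberg and R.~L. Wilder, \emph{Uniform local connectedness and contractibility}, Amer. J. Math. \textbf{64} (1942), 613--622.

\bibitem{HOTlen}
L.~C. Hoehn, L.~G. Oversteegen and E.~D. Tymchatyn, \emph{A canonical parameterization of paths in $\mathbb{R}^n$}, arXiv:1301.6070.

\bibitem{HOT}
L.~C. Hoehn, L.~G. Oversteegen and E.~D. Tymchatyn, \emph{Shortest paths in arbitrary plane domains}, arXiv:1903.06737 (version dated November 30, 2018).

\bibitem{Morse}
M.~Morse, \emph{A special parameterization of curves}, Bull. Amer. Math. Soc. \textbf{42} (1936), 915--922.

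\bibitem{Silverman}
E.~Silverman, \emph{Equicontinuity and $n$-length}, Proc. Amer. Math. Soc. \textbf{20} (1969), 483--486.

\end{thebibliography}

\end{document}
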